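\documentclass[10pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newcommand{\Real}{\mathbb{R}}
\newcommand{\sobi}{W_0^{1,2}}
\newcommand{\Sobi}{W^{1,2}}
\newcommand{\dist}{\mathop{\mathrm{dist}}\nolimits}
\newcommand{\diam}{\mathop{\mathrm{diam}}\nolimits}
\newcommand{\ess}{\sigma_\mathrm{ess}}
\newcommand{\ef}{\mathcal{J}}
\newcommand{\eps}{\varepsilon}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{Remark}{Remark}
\begin{document}

\title{\Large\textbf{Geometrically induced spectrum in tubes\\ about arbitrary connected sets}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We study the Dirichlet Laplacian in the neighbourhood of fixed radius of an arbitrary unbounded closed connected set in $\Real^d$. No smoothness, curvature bound or absence of overlaps is assumed. The spectrum never starts above the threshold of the straight tube, and for sets with two outlets to infinity it starts strictly below unless the set is a line. For $d\ge3$, the essential spectrum is that of the straight tube if and only if the set is asymptotically straight. For other cross-sections overlaps are still harmless, but the curvature bound cannot be dropped: if $d\geq3$, every Lipschitz cross-section that is not rotationally invariant generates an untwisted bent tube with no spectrum below the threshold.
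\medskip
\begin{itemize}
\item[\textbf{MSC2020:}] 81Q10; 35P15; 53A04.
\item[\textbf{Keywords:}] Quantum waveguides; Bound states; Parallel sets; Tang frame.
\end{itemize}
\end{abstract}

\section{Introduction}

Bending a quantum waveguide lowers the bottom of its spectrum. For tubes of arbitrary dimension and cross-section this is a theorem of Chenaud, Duclos, Freitas and Krej\v{c}i\v{r}\'{\i}k~\cite{CDFK}. They assume that the reference curve is smooth, that its radius of curvature exceeds the radius of the tube, and that the tube does not overlap. These hypotheses provide curvilinear coordinates. In this paper we ask whether the spectral effect itself needs them.

Let $d\ge2$ and $a>0$. For a closed non-empty set $X\subset\Real^d$ put $\delta_X:=\dist(\cdot,X)$ and $T_r(X):=\{\delta_X<r\}$. We consider the Dirichlet Laplacian $-\Delta_D^\Omega$ in
\begin{equation}\label{tube}
 \Omega:=T_a(\Gamma),\qquad \Gamma\subset\Real^d \text{ closed, connected and unbounded.}
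\end{equation}
If $\Gamma$ is a line, the spectrum is $[\mu_1,\infty)$, where $\mu_1$ is the lowest Dirichlet eigenvalue of the cross-section, here the ball of radius $a$ in $\Real^{d-1}$.

We write $X_n\to X$ if $\delta_{X_n}\to\delta_X$ locally uniformly. A \emph{limit at infinity} of $\Gamma$ is a closed set $\Lambda$ such that $\Gamma-x_n\to\Lambda$ for some $x_n\in\Gamma$ with $|x_n|\to\infty$. We say that
\begin{itemize}
\item $\Gamma$ is \emph{asymptotically straight} if each of its limits at infinity is a union of lines at mutual distance at least $2a$;
\item $\Gamma$ has \emph{two outlets} if, for some ball $B$, the set $\Gamma\setminus B$ is the union of two unbounded sets $\Gamma^\pm$ with $\dist(\Gamma^+,\Gamma^-)>0$.
\end{itemize}
For example, the image of a continuous curve $\gamma:\Real\to\Real^d$ has two outlets if $|\gamma(s)|\to\infty$ as $|s|\to\infty$ and $\liminf_{s,t\to+\infty}|\gamma(s)-\gamma(-t)|>0$.

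\begin{Theorem}\label{thm}
Let $\Omega$ be given by~\eqref{tube}.
\begin{itemize}
\item[\emph{(i)}] If $d\ge3$, then $\ess(-\Delta_D^\Omega)=[\mu_1,\infty)$ if and only if $\Gamma$ is asymptotically straight. If $d=2$, this condition is necessary, and it is sufficient provided that no limit at infinity contains two lines at distance exactly $2a$.
\item[\emph{(ii)}] One always has $\inf\sigma(-\Delta_D^\Omega)\le\mu_1$. If $\Gamma$ has two outlets and is not a line, then $\inf\sigma(-\Delta_D^\Omega)<\mu_1$.
\end{itemize}
Hence $\sigma_\mathrm{disc}(-\Delta_D^\Omega)\neq\varnothing$ whenever $\Gamma$ has two outlets, is not a line and satisfies the sufficient condition of~\emph{(i)}.
\end{Theorem}

The set $\Gamma$ may be non-rectifiable, it may branch and cross itself, and $a$ is arbitrary. For instance, there is a bound state for the graph of every non-zero continuous function $\Real\to\Real^{d-1}$ that vanishes at infinity. The half-line shows that strictness in~(ii) requires a condition such as two outlets. The planar proviso in~(i) cannot be omitted either (Remark~\ref{Rem.plane}).

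One would like to have the same freedom for every cross-section. This turns out to be impossible. Let $\omega\subset\Real^{d-1}$ be bounded, open and connected, and let $\mu_1$ now be its lowest Dirichlet eigenvalue. Let $\gamma:\Real\to\Real^d$ be a unit-speed $C^2$ curve with a Tang (relatively parallel) frame, that is, with orthonormal normal fields $\nu_2,\dots,\nu_d$ such that $\dot\nu_i=-k_i\dot\gamma$. Then $|k|$ is the curvature. Put
\begin{equation}\label{swept}
 \mathcal L(s,u):=\gamma(s)+\sum_{i=2}^d u_i\nu_i(s),\qquad h(s,u):=1-k(s)\cdot u,
\end{equation}
and let $\Omega$ be the interior of $\mathcal L(\Real\times\omega)$. If $\omega$ is a ball centred at the origin and $\gamma$ is proper, this is the tube~\eqref{tube}.

\begin{Theorem}\label{thm2}
Let $\Omega$ be defined by~\eqref{swept}.
\begin{itemize}
\item[\emph{(i)}] If $h>0$ on $\Real\times\omega$ and $k\not\equiv0$, then $\inf\sigma(-\Delta_D^\Omega)<\mu_1$, whether or not $\mathcal L$ is injective.
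\item[\emph{(ii)}] Let $d\ge3$, and let $\omega$ be a Lipschitz domain that is not invariant under all rotations about the origin. Then there is a smooth embedded curve, with compactly supported $k\not\equiv0$, such that $\sigma(-\Delta_D^\Omega)=[\mu_1,\infty)$.
\end{itemize}
\end{Theorem}

Thus, for $d\ge3$ and among Lipschitz cross-sections containing the origin, \emph{the centred ball is the only one for which every bend with two outlets produces spectrum below $\mu_1$}. We do not decide the case of centred spherical shells.

Bound states in bent strips were found by Exner and \v{S}eba~\cite{ES}. The variational argument goes back to Goldstone and Jaffe~\cite{GJ} and was developed in~\cite{DE,RB,CDFK}; see~\cite[Thm.~8.6]{K26} for a recent account. Weaker regularity was reached in~\cite{RB} for strips and in~\cite{KS} for thin tubes. Corners have been treated in particular geometries, notably the broken strip~\cite{ABGM,DLR}. Overlaps are usually accommodated by replacing $\Omega$ with an abstract manifold, as in~\cite{CDFK}. The same device is used, under a curvature bound, in the recent solution of the analogous problem for surfaces~\cite{HLW}. We know of no earlier result for general curves that dispenses with the curvature bound. Theorem~\ref{thm2}(i) is only a modest extension of~\cite{CDFK}. Theorem~\ref{thm2}(ii) rests on the repulsive effect of twisting discovered in~\cite{EKK}, which we produce from the holonomy of the Tang frame.

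Our trial functions depend only on the distance to a compact connected subset of $\Gamma$, as in the method of parallel coordinates~\cite{PW}. In Section~\ref{Sec.pre} we prove a monotonicity property of tube volumes. It implies that the energy of such a function, measured from $\mu_1$, never exceeds the energy carried by the two end caps of a straight tube. In Section~\ref{Sec.proofs} we show that, if there is no spectrum below $\mu_1$, two outlets use up this whole allowance. What remains must then solve the Helmholtz equation, and this forces $\Gamma$ to be a line. The description of the essential spectrum by limits at infinity is in the spirit of~\cite{LS}.

Functions are real-valued and are extended by zero outside their domains. A \emph{continuum} is a non-empty compact connected set, and a \emph{polygon} is a finite polygonal path, possibly self-intersecting. Except in Section~\ref{Sec.other}, we scale so that $a=1$, and we write $T(X):=T_1(X)$ and $m:=d-1$.

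\section{Preliminaries}\label{Sec.pre}

\subsection{The reference set}

By the Arzel\`a--Ascoli theorem, every sequence of closed sets meeting a fixed ball has a convergent subsequence. If $\Gamma-x_n\to\Lambda$, then each compact subset of $T(\Lambda)$ lies in $\Omega-x_n$ for large $n$. Any two points of $\Gamma$ can be joined by a polygon inside any open neighbourhood of $\Gamma$.

Suppose that polygons $P_n$ start at points $p_n\to p$, that $\diam P_n\to\infty$ and that $P_n\to X$. Stop them on leaving $B(p,R)$ and take Hausdorff limits. This shows that $X$ contains continua through $p$ of arbitrarily large diameter, and hence an unbounded closed connected set through $p$. In particular, $\Gamma$ contains continua of arbitrarily large diameter.

We also need the following known fact of continuum theory.

\begin{Lemma}\label{Lem.top}
Let $A,A'\subset\Real^d$ be closed, with $A\cap A'$ compact. Suppose that for each $R$ some continuum in $A\cup A'$ meets both $A\setminus B(0,R)$ and $A'\setminus B(0,R)$. Then $A\cup A'$ contains a closed connected set $Y$ such that $Y\cap A$ and $Y\cap A'$ are unbounded.
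\end{Lemma}
\begin{proof}
Compactify $A\cup A'$ by adding a point $\infty$ to $A$ and a point $\infty'$ to $A'$. A Hausdorff limit of the given continua contains both points. By Zorn's lemma there is a minimal continuum $\hat Y$ containing both. It suffices to show that $Y:=\hat Y\setminus\{\infty,\infty'\}$ is connected.

Suppose $Y=M\cup N$ with $M,N$ disjoint, non-empty and closed in $Y$. By minimality, no continuum in the compact set $M\cup\{\infty,\infty'\}$ contains both added points. By the cut wire theorem~\cite[Thm.~5.2]{Nadler}, this set therefore splits into disjoint compact sets $M_1\ni\infty$ and $M_2\ni\infty'$. Split $N\cup\{\infty,\infty'\}$ in the same way. Then $M_1\cup N_1$ and $M_2\cup N_2$ disconnect $\hat Y$, a contradiction.
\end{proof}

\subsection{Tubes}

For every compact set $K$, the ratio $|T_r(K)|/r^d$ is non-increasing in $r$ by Kneser's inequality~\cite{Kneser}. Connectedness allows one to gain a power of $r$. In the plane such a gain follows from an inequality of Sz.-Nagy~\cite{Nagy}. The proof below uses the first-entrance parametrisation familiar from the Hotelling--Naiman bound on tube volumes; see~\cite{JS}.

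\begin{Lemma}\label{Lem.vol}
For every continuum $K\subset\Real^d$, the function
$$
 g(r):=\frac{|T_r(K)|-|B(0,r)|}{r^{d-1}}
$$
is continuous and non-increasing on $(0,\infty)$.
\end{Lemma}
\begin{proof}
The sets $\{\delta_K=r\}$, $r>0$, are null, because $|\nabla\delta_K|=1$ a.e.\ outside $K$. Hence $g$ is continuous, and $g(r)$ depends continuously on $K$ in the Hausdorff metric. So we may assume that $K$ is a polygon with unit-speed parametrisation $\gamma:[0,L]\to\Real^d$.

If $\delta_K(x)\le r<|x-\gamma(0)|$, there is a first time $s$ at which $|x-\gamma(s)|=r$. Thus $(s,\theta)\mapsto\gamma(s)+r\theta$ is a bijection from the Borel set
$$
 D_r:=\big\{(s,\theta)\in(0,L]\times S^{d-1}:\ |\gamma(s)+r\theta-\gamma(s')|>r\ \text{ for all } s'\in[0,s)\big\}
$$
onto $\{\delta_K\le r\}\setminus\overline{B(\gamma(0),r)}$. Its Jacobian is $r^{d-1}|\theta\cdot\dot\gamma(s)|$, so the area formula gives
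$$
 g(r)=\int_{D_r}|\theta\cdot\dot\gamma(s)|\,ds\,d\theta .
$$
With $v:=\gamma(s)-\gamma(s')$, the inequality defining $D_r$ reads $|v|^2+2r\,\theta\cdot v>0$. If it holds for some $r$, it holds for all smaller positive $r$. Hence $D_r$ shrinks as $r$ grows.
\end{proof}

\subsection{The Laplacian}

Let $J(|u|)$ be the ground state of the unit ball of $\Real^m$, with $J(0)=1$. Thus
\begin{equation}\label{Bessel}
 (r^{m-1}J')'=-\mu_1r^{m-1}J,\qquad J'(0)=0=J(1),\qquad J'<0\ \text{ on }(0,1].
\end{equation}
Extend $J$ by zero to $r>1$, and put
$$
 f_X:=J\circ\delta_X,\qquad Q_1(\psi,\eta):=\int_{\Real^d}(\nabla\psi\cdot\nabla\eta-\mu_1\psi\eta),\qquad Q_1[\psi]:=Q_1(\psi,\psi).
$$
The function $f_X$ is Lipschitz, and it belongs to $\sobi(T(X))$ if $X$ is compact. Let $C_0:=Q_1[f_{\{0\}}]$.

\begin{Lemma}\label{Lem.energy}
For every continuum $K$ one has $Q_1[f_K]\le C_0$.
\end{Lemma}
\begin{proof}
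Put $W:=J'^2-\mu_1J^2$ on $[0,1]$. We have $|\nabla f_K|=|J'(\delta_K)|$ a.e.\ in $T(K)$; on $K$ itself both sides vanish a.e. Therefore
$$
 Q_1[f_K]=\int_{T(K)}W(\delta_K)=W(1)\,|T_1(K)|-\int_0^1W'(r)\,|T_r(K)|\,dr .
$$
Let $F:=r^mW-mr^{m-1}JJ'$. By~\eqref{Bessel}, $F'=r^mW'$, $F(0)=0$ and $F(1)=W(1)$. Subtracting the formula for a single point and using Fubini's theorem, we get
$$
 Q_1[f_K]-C_0=-\int_0^1F'(r)\big(g(r)-g(1)\big)\,dr=\int_{(0,1]}F\,dg .
$$
By Lemma~\ref{Lem.vol} it remains to check that $F\ge0$. Since $J$ decreases,
$$
 -r^{m-1}J'(r)=\mu_1\int_0^rJ(t)\,t^{m-1}dt\ge\frac{\mu_1}{m}\,r^mJ(r).
$$
Hence $F=r^mJ'^2+J\,(-mr^{m-1}J'-\mu_1r^mJ)\ge0$.
\end{proof}

We call a closed set $X$ \emph{non-binding} if $Q_1\ge0$ on $\sobi(T(X))$. Closed subsets of non-binding sets are non-binding. For $\eta\in C_0^\infty(\Real^d)$ define
$$
 G(X,\eta):=2Q_1(f_X,\eta)-Q_1[\eta]=-2\int f_X\,(\Delta\eta+\mu_1\eta)-Q_1[\eta].
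$$
This quantity is continuous in $X$, invariant under simultaneous translations, and additive over functions $\eta$ with disjoint supports.

We shall apply Lemma~\ref{Lem.energy} to polygons in the open neighbourhoods
$$
 U_\eps:=\{x:\ \delta_\Gamma(x)<\eps e^{-|x|}\}
$$
of $\Gamma$. The exponential factor makes the error independent of the size of the polygon.

\begin{Lemma}\label{Lem.budget}
Let $\Gamma$ be non-binding, $0<\eps\le1$, and let $K\subset U_\eps$ be a continuum. Then, with $C$ depending only on $d$,
$$
 G(K,\eta)\le C_0+C\eps\big(1+\|\Delta\eta+\mu_1\eta\|_{L^1}\big)\qquad\text{for all }\eta\in C_0^\infty(\Omega).
$$
\end{Lemma}
\begin{proof}
Put $w(x):=\|J'\|_\infty\,\eps e^{1-|x|}$. If $x\in T(K)\setminus\Omega$, then $1\le\delta_\Gamma(x)\le\delta_K(x)+\eps e^{1-|x|}$, so $f_K(x)\le w(x)$. Hence the compactly supported Lipschitz function $\psi:=(f_K-w)_+$ vanishes outside $\Omega$ and belongs to $\sobi(\Omega)$.

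We have $|\nabla\psi|\le|\nabla f_K|+|\nabla w|$ and $\psi^2\ge f_K^2-2w$. Lemma~\ref{Lem.energy} thus gives $Q_1[\psi]\le C_0+C\eps$. Expanding $Q_1[\psi-\eta]\ge0$ yields $2Q_1(\psi,\eta)-Q_1[\eta]\le C_0+C\eps$. Finally, $|Q_1(f_K-\psi,\eta)|\le\|w\|_\infty\|\Delta\eta+\mu_1\eta\|_{L^1}$.
\end{proof}

\subsection{Straight tubes}

Let $\ell$ be a line, with longitudinal coordinate $t$. Separation of variables gives $Q_1[\varphi(t)f_\ell]=c\int\dot\varphi^2$ with $c:=\int_{\Real^m}J(|u|)^2du$.

\begin{Lemma}\label{Lem.isol}
If a non-binding set $X$ contains a line $\ell$, then $\delta_\ell\ge2$ on $X\setminus\ell$.
\end{Lemma}
\begin{proof}
If $p\in X$ and $0<\delta_\ell(p)<2$, the ball $B(p,1)$ meets $\partial T(\ell)$. Take $\eta\in C_0^\infty(B(p,1))$ with $\int_{\partial T(\ell)}\eta\ne0$, and $\varphi\in C_0^\infty(\Real)$ equal to $1$ near $0$. As $L\to\infty$, the functions $\psi_L:=\varphi(t/L)f_\ell$ satisfy $Q_1[\psi_L]\to0$ and $Q_1(\psi_L,\eta)\to J'(1)\int_{\partial T(\ell)}\eta\neq0$. This contradicts the Schwarz inequality for the non-negative form $Q_1$.
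\end{proof}

\begin{Lemma}\label{Lem.half}
If $\ell^+$ is a closed half-line, then $\sup\{G(\ell^+,\chi):\chi\in C_0^\infty(T(\ell^+))\}\ge C_0/2$.
\end{Lemma}
\begin{proof}
Let $\ell^+$ correspond to $t\ge0$, and put $\chi:=\varphi(t)f_{\ell^+}$ with $\varphi(t):=\min\{1,(1-t/L)_+\}$. In $2Q_1(f_{\ell^+},\chi)-Q_1[\chi]$, the half-ball $\{t<0\}$ contributes $C_0/2$ and the half-cylinder $\{t>0\}$ contributes $-c/L$. Approximate $\chi$ by test functions and let $L\to\infty$.
\end{proof}

\begin{Lemma}\label{Lem.rigid}
Let $X$ be closed and non-empty. If $G(X,\eta)\le0$ for all $\eta\in C_0^\infty(T(X))$, then $X$ is a union of lines at mutual distance at least $2$.
\end{Lemma}
\begin{proof}
Replacing $\eta$ by small multiples of either sign, we find that $\Delta f_X+\mu_1f_X=0$ in $T(X)$. So $f_X$ is smooth there. Write $J(r)=Z(r^2/2)$. The function $Z$ is smooth on $[0,\frac12]$, with $Z'<0$ and $2qZ''(q)+mZ'(q)+\mu_1Z(q)=0$. Hence $q:=\delta_X^2/2=Z^{-1}(f_X)$ is smooth in $T(X)$, and
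$$
 |\nabla q|^2=2q,\qquad \Delta q=m .
$$
Applying $\Delta$ to the first identity gives $|D^2q|^2=m$. The entries of $D^2q$ are harmonic, so a second application gives $D^3q=0$.

Each component $O$ of $T(X)$ contains a point $p\in X$, where $q$ and $\nabla q$ vanish. Thus $q(x)=\frac12(x-p)\cdot H(x-p)$ on $O$ for a symmetric matrix $H$. The two identities say that $H^2=H$ and $\mathrm{tr}\,H=d-1$. So $\delta_X=\delta_\ell$ on $O$ for a line $\ell$. Since $\delta_X=1$ on $\partial O$, it follows that $O=T(\ell)$ and $X\cap O=\ell$. The lemma follows because the components are disjoint.
\end{proof}

\section{Proofs}\label{Sec.proofs}

\subsection{The essential spectrum: sufficiency}

We use two standard facts. The first is Persson's formula: $\inf\ess(-\Delta_D^\Omega)$ is the limit, as $R\to\infty$, of the infimum of the Rayleigh quotient over $C_0^\infty(\Omega\setminus\overline{B(0,R)})$. The second is the Weyl criterion for forms~\cite[Lemma~4.1]{DDI}, also used in~\cite{CDFK}. It says that $\lambda\in\ess(-\Delta_D^\Omega)$ if there is an $L^2$-normalised, weakly null sequence $\psi_n\in\sobi(\Omega)$ with $(-\Delta-\lambda)\psi_n\to0$ in the dual of $\sobi(\Omega)$.

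\paragraph{Proof of Theorem~\ref{thm}, part~(i), sufficiency.}
Let $\Gamma-x_n\to\Lambda$ be a limit at infinity, and let $\psi_n\in\sobi(\Omega-x_n)$ converge weakly to $\psi$ in $\Sobi(\Real^d)$. Then $\psi$ vanishes a.e.\ outside the locally finite union of the disjoint cylinders $T(\ell)$, $\ell\subset\Lambda$. The closures of two such cylinders meet at most in a line, and for $d=2$ they are disjoint by assumption. So the contact set has zero surface measure, and the trace of $\psi$ on each $\partial T(\ell)$ vanishes. Thus
\begin{equation}\label{trace}
 \psi|_{T(\ell)}\in\sobi(T(\ell))\quad\text{for every line }\ell\subset\Lambda,\qquad\text{and hence}\quad Q_1[\psi]\ge0 .
\end{equation}

Suppose that $\inf\ess(-\Delta_D^\Omega)<\mu_1$. By Persson's formula and the IMS localisation formula, there are $\eps,R>0$ and normalised functions in $C_0^\infty(\Omega)$ with $Q_1\le-\eps$ whose supports have diameter at most $R$ and escape to infinity. Translate them back by nearby points of $\Gamma$. By Rellich's theorem, a subsequence has a weak limit $\psi$ with $Q_1[\psi]\le-\eps$, contrary to~\eqref{trace}.

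Now let $\lambda\ge\mu_1$ and $\eps>0$. Fix a limit $\Gamma-x_n\to\Lambda$ and a line $\ell\subset\Lambda$. Cutting off $\cos(\sqrt{\lambda-\mu_1}\,t)f_\ell$ slowly, we obtain a normalised $\phi\in\sobi(T(\ell))$ of bounded support with $\|(-\Delta-\lambda)\phi\|_{L^2(T(\ell))}\le\eps$. Choose $\phi_n\in C_0^\infty(\Omega-x_n)$, supported in a fixed ball, with $\phi_n\to\phi$ in $\Sobi$. Let $\psi_n$ lie in the unit ball of $\sobi(\Omega-x_n)$ and converge weakly to $\psi$. By~\eqref{trace},
$$
 \int(\nabla\phi_n\cdot\nabla\psi_n-\lambda\phi_n\psi_n)\longrightarrow\int_{T(\ell)}\psi\,(-\Delta-\lambda)\phi\le\eps .
$$
So the upper limit of the dual norms of $(-\Delta-\lambda)\phi_n(\cdot-x_n)$ is at most $\eps$. A diagonal sequence satisfies the Weyl criterion.
\qed

\begin{Remark}\label{Rem.plane}
Let $d=2$. Suppose that outside a compact set $\Gamma$ consists of the two curves $x_2=\pm b(x_1)$, $x_1>0$. The choices $b=1$ and $b=1-e^{-x_1}$ have the same limits at infinity. The essential spectrum starts at $\mu_1$ in the first case. In the second the two strips merge, and it starts at $\mu_1/4$. So limits at infinity cannot decide the case excluded in Theorem~\ref{thm}(i).
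\end{Remark}

\subsection{The geometrically induced spectrum}

\begin{Lemma}\label{Lem.as}
If $\Gamma$ is non-binding, then it is asymptotically straight.
\end{Lemma}
\begin{proof}
Let $K_n\subset U_{1/n}$ be a polygon through a finite $1/n$-net of $\Gamma\cap B(0,n)$. Then $K_n\to\Gamma$, and Lemma~\ref{Lem.budget} gives $G(\Gamma,\cdot)\le C_0$ on $C_0^\infty(\Omega)$.

Let $\Gamma-x_n\to\Lambda$ be a limit at infinity and let $\eta\in C_0^\infty(T(\Lambda))$. Apply the bound to a sum of $N$ translates $\eta(\cdot-x_n)$ with disjoint supports and large indices. In the limit we get $N\,G(\Lambda,\eta)\le C_0$. Since $N$ is arbitrary, $G(\Lambda,\eta)\le0$, and Lemma~\ref{Lem.rigid} applies.
\end{proof}

\paragraph{Proof of Theorem~\ref{thm}, part~(ii).}
Let $K\subset\Gamma$ be a continuum, and take two of its points at distance $\diam K$. Every hyperplane orthogonal to the segment between them, and crossing it, meets $K$. Hence $\|f_K\|^2\ge c\diam K$, and Lemma~\ref{Lem.energy} gives
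$$
 \inf\sigma(-\Delta_D^\Omega)\le\mu_1+\frac{C_0}{\|f_K\|^2}\longrightarrow\mu_1\qquad\text{as }\diam K\to\infty .
$$
This is the first claim. Now let $\Gamma$ be non-binding with two outlets $\Gamma^\pm$. We must show that $\Gamma$ is a line.

Choose $x_n^\pm\in\Gamma^\pm$ with $|x_n^-|\ge2|x_n^+|\to\infty$ and $\Gamma-x_n^\pm\to\Lambda^\pm$. By Lemma~\ref{Lem.as}, $\Lambda^\pm$ consists of a line $\ell_\pm$ through the origin and possibly of other lines at distance at least $2$ from it. Since $\dist(\Gamma^+,\Gamma^-)>0$ and $\ell_\pm$ is connected, the points of $\Gamma$ in $B(x_n^\pm,\frac32)$ belong to $\Gamma^\pm$ for large $n$.

Join $x_n^+$ to $x_n^-$ by a polygon in $U_{1/n}$. Let $K_n$ be its part between the last visit to $\overline{B(x_n^+,1)}$ and the next visit to $\overline{B(x_n^-,1)}$. This polygon starts near $\Gamma^+$ and ends near $\Gamma^-$, so it meets a fixed ball. Along a subsequence,
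$$
 K_n\to X\subset\Gamma,\qquad K_n-x_n^\pm\to X^\pm\subset\Lambda^\pm\setminus B(0,1).
$$
The set $X^\pm$ contains an unbounded connected set through a point of the unit sphere. That set must be one of the two half-lines forming $\ell_\pm\setminus B(0,1)$; call it $\ell^\pm$. The rest of $X^\pm$ is at distance at least $2$ from $\ell^\pm$. Therefore $f_{X^\pm}=f_{\ell^\pm}$ on $T(\ell^\pm)$.

Take $\eta\in C_0^\infty(T(X))$ and $\chi^\pm\in C_0^\infty(T(\ell^\pm))$. For large $n$, the functions $\eta$, $\chi^+(\cdot-x_n^+)$ and $\chi^-(\cdot-x_n^-)$ have disjoint supports contained in $\Omega$. Apply Lemma~\ref{Lem.budget} to $K_n$ and their sum, and let $n\to\infty$:
$$
 G(X,\eta)+G(\ell^+,\chi^+)+G(\ell^-,\chi^-)\le C_0 .
$$
By Lemma~\ref{Lem.half}, this forces $G(X,\eta)\le0$. By Lemma~\ref{Lem.rigid}, $X$ contains a line, and hence so does $\Gamma$. By Lemma~\ref{Lem.isol} and connectedness, $\Gamma$ equals this line.
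\qed

\subsection{The essential spectrum: necessity}

Part~(ii) cannot be applied directly to a limit at infinity, which might have only one outlet. We therefore follow a nearly straight stretch of $\Gamma$ until it stops being straight, and take the limit there.

\paragraph{Proof of Theorem~\ref{thm}, part~(i), necessity.}
Assume that $\inf\ess(-\Delta_D^\Omega)\ge\mu_1$. By Persson's formula, all limits at infinity are non-binding. Suppose that $\Gamma$ is not asymptotically straight. By Lemma~\ref{Lem.isol}, some limit is not a union of lines. Translating it by one of its points, we obtain a limit $\Gamma-y_n\to\Lambda$ at infinity such that $\Lambda\cap B(0,\frac12)$ is not a diameter of this ball.

Call $x\in\Gamma$ \emph{flat} if $|\delta_\Gamma-\delta_\ell|<\eps$ on $B(x,1)$ for some line $\ell\ni x$. Fix $\eps\in(0,\frac1{100})$ so small that, after discarding finitely many $n$, no flat point lies within $\frac15$ of any $y_n$. This is possible, since otherwise $\delta_\Lambda$ would equal some $\delta_\ell$ on $B(0,\frac12)$. Lemma~\ref{Lem.isol} has the following consequence.
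\begin{itemize}
\item[(F)] Suppose that a limit $\lim(\Gamma-w_k)$ at infinity contains a line $\ell$, and let $I\subset\ell$ be a bounded segment. Then, for large $k$, all points of $\Gamma$ within $\frac12$ of $w_k+I$ are flat.
\end{itemize}
Below we pass to subsequences in $k$ without further mention.

\emph{Step 1: a long straight stretch.}
For large $k$ and $n$, join $y_n$ to a fixed point of $\Gamma$ by a polygon in $T_{1/k}(\Gamma)$, and stop it when it first hits the sphere $|x|=k$. For fixed $k$ the end points accumulate. So there is an infinite set $N_k$ of indices such that any two points $y_n$, $n\in N_k$, are joined by a polygon in $T_{2/k}(\Gamma)\setminus B(0,k-1)$.

Choose such a polygon $P_k$, of diameter at least $k$, starting at a point $y_{n_k}$. The limit of $P_k-y_{n_k}$ contains an unbounded closed connected subset of $\Lambda$. This subset is non-binding, so by Lemma~\ref{Lem.as} its limits at infinity are unions of lines. A diagonal argument now gives $w_k\in\Gamma$ with $\dist(w_k,P_k)\to0$ such that $\lim(\Gamma-w_k)$ contains a line through the origin. By~(F), there are segments $I_k\subset T_{o(1)}(\Gamma)$ centred at $w_k$, of length at most $k$ and tending to infinity, such that all points of $\Gamma$ within $\frac12$ of $I_k$ are flat.

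\emph{Step 2: following the stretch.}
Fix $k$ and construct points $x_j\in\Gamma$ in both directions from $x_0:=w_k$. Suppose that $x_j$ is flat, with line $\ell_j$. There are two points of $\ell_j$ at distance $\frac14$ from $x_j$. If $j=0$, choose $x_{\pm1}\in\Gamma$ within $\eps$ of them. If $j\ne0$, the previously chosen neighbour of $x_j$ lies within $3\eps$ of one of them, and we choose the next point of $\Gamma$ within $\eps$ of the other. In each direction we stop if a non-flat point is reached. Let $E_k$ be the set of these terminal points; it has at most two elements. Put
$$
 A_k:=\Gamma\cap\bigcup_{x_j\text{ flat}}B(x_j,\tfrac15),\qquad A_k':=\Gamma\setminus A_k .
$$
For flat $x_j$, each point of $\Gamma\cap B(x_j,\frac3{10})$ is within $\frac18+4\eps<\frac15$ of one of $x_{j-1},x_j,x_{j+1}$. Consequently,
\begin{equation}\label{sep}
 p\in A_k,\quad p'\in A_k',\quad |p-p'|<\tfrac1{10}\qquad\Longrightarrow\qquad\dist(p',E_k)<\tfrac15 .
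\end{equation}
All the $y_n$ lie in $A_k'$. Since $\Gamma$ is connected, \eqref{sep} shows that $E_k\ne\varnothing$.

The set $E_k$ is at distance at least $\frac12$ from $I_k$. By~\eqref{sep}, the points of $\Gamma$ within $o(1)$ of $I_k$ therefore belong to $A_k$. As $E_k$ has at most two elements, we can pick such a point $w_k'$ with $\dist(w_k',E_k)\to\infty$. Pick also $n\in N_k$ with $\dist(y_n,E_k)\ge k$. By Step~1, $w_k'\in A_k$ and $y_n\in A_k'$ are joined by a polygon $P_k'\subset T_{o(1)}(\Gamma)$ whose distance from the origin tends to infinity.

\emph{Step 3: the limit at a terminal point.}
By~\eqref{sep}, each point of $P_k'\setminus T(E_k)$ is within $o(1)$ of exactly one of $A_k$ and $A_k'$. This \emph{type} is locally constant along the polygon. We may assume that $\diam E_k$ is bounded or tends to infinity. Let $\rho_k\to\infty$ be smaller than the distances of $w_k'$ and $y_n$ from $E_k$, and in the second case smaller than $\frac13\diam E_k$.

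The end points of $P_k'$ have different types. So $P_k'$ contains an arc in $\{\delta_{E_k}\le\rho_k\}$ whose end points have different types and lie at distance $\rho_k$ from $E_k$. This arc stays within $\rho_k+O(1)$ of a single point $z_k\in E_k$. For each fixed $\rho>1$, it contains in turn an arc with the same properties for $\rho$ in place of $\rho_k$, lying within $\rho+O(1)$ of $z_k$. In particular, $|z_k|\to\infty$.

After translation by $-z_k$, the sets $A_k,A_k',E_k$ converge to sets $A,A',E$. Here $E$ is finite and is contained in $\Lambda':=A\cup A'$, which is a limit of $\Gamma$ at infinity. By~\eqref{sep}, we have $A\cap A'\subset\{\delta_E\le\frac15\}$, and outside a ball $A$ and $A'$ are at distance at least $\frac1{10}$. The limits of the arcs are continua as required in Lemma~\ref{Lem.top}. That lemma gives a closed connected set $Y\subset\Lambda'$ with two outlets. It is non-binding, so it is a line by part~(ii).

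Being connected, $Y$ meets $A\cap A'$. So it passes within $\frac15$ of a point of $E$, and by Lemma~\ref{Lem.isol} it contains that point. By~(F), the corresponding point of $E_k$ is flat for large $k$. This contradicts the definition of $E_k$.
\qed

\subsection{Other cross-sections}\label{Sec.other}

Let $\ef$ be the positive normalised ground state of $\omega$, and let $a:=\sup_{u\in\omega}|u|$.

\paragraph{Proof of Theorem~\ref{thm2}, part~(i).}
The map $\mathcal L$ is a local $C^1$-diffeomorphism, so its image is open. It pulls the Euclidean metric back to $h^2ds^2+du^2$, and the form $Q_1$ back to
$$
 q[\psi]:=\int_{\Real\times\omega}\big(h^{-1}|\partial_s\psi|^2+h|\nabla_u\psi|^2-\mu_1h\psi^2\big)\,ds\,du .
$$
Although $h$ need not be bounded away from zero, we have, uniformly in $s$,
\begin{equation}\label{Hardy}
 \int_\omega h^{-1}v^2\,du\le C\|v\|_{\Sobi}^2,\qquad v\in\sobi(\omega).
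\end{equation}
Indeed, if $|k(s)|\le1/(2a)$, then $h\ge\frac12$. Otherwise $\omega$ lies in the half-space $\{h(s,\cdot)>0\}$, where $h$ is $|k(s)|$ times the distance to the boundary, and Hardy's inequality applies.

We take the trial function of~\cite{CDFK}. The eigenvalue equation, tested with $hv$, gives
$$
 \int_\omega h(\nabla\ef\cdot\nabla v-\mu_1\ef v)=\int_\omega v\,k\cdot\nabla\ef .
$$
The right side is $0$ for $v=\ef$, and it is $-\frac12k\cdot b$ for $v=(b\cdot u)\ef$. Let $\varphi\in C_0^\infty(\Real)$ equal $1$ near $0$, and choose $b\in C_0^\infty(\Real;\Real^{d-1})$ with $\int k\cdot b\ne0$. Put $\Psi_n:=\varphi(s/n)\ef$ and $\Phi:=(b(s)\cdot u)\ef$. Then $q[\Psi_n]\to0$ and $q[\Phi]<\infty$ by~\eqref{Hardy}, while $q(\Psi_n,\Phi)\to-\frac12\int k\cdot b$. So $q[\Psi_n+\tau\Phi]<0$ for suitable $n$ and $\tau$. By~\eqref{Hardy} again, we may replace $\ef$ by a smooth approximation and obtain $\psi\in C_0^\infty(\Real\times\omega)$ with $q[\psi]<0$.

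We pass to $\Omega$ by a device that is standard for coverings (compare~\cite[Sec.~3.1]{HLW}). Set
$$
 \tilde\psi(x):=\Big(\sum_{\mathcal L(y)=x}\psi(y)^2\Big)^{1/2}.
$$
Locally this is the Euclidean norm of a finite vector of $C^1$ functions. So $\tilde\psi$ is Lipschitz with compact support in $\Omega$, and $|\nabla\tilde\psi|^2$ is at most the sum of the squared gradients of these functions. A change of variables gives $Q_1[\tilde\psi]\le q[\psi]<0$.
\qed

\paragraph{Proof of Theorem~\ref{thm2}, part~(ii).}
Rotations in coordinate planes generate $SO(d-1)$. After relabelling, we may thus assume that $\omega$ is not invariant under all the rotations $R_\theta$ of the $(u_2,u_3)$-plane. The curve will lie in the span of the first three coordinate vectors $e_1,e_2,e_3$, and we take $\nu_i:=e_i$ for $i>3$.

Fix a non-zero $b\in C_0^\infty((0,1))$. For small $\eps>0$ put $\alpha:=\eps b(s)$ and $\phi:=s/\eps^2$, and define
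$$
 \gamma(0)=0,\qquad\dot\gamma=(\cos\alpha,\ \sin\alpha\cos\phi,\ \sin\alpha\sin\phi).
$$
This curve is smooth and embedded, since $\dot\gamma_1>0$. It is straight outside $[0,1]$, but it is not a line. The complex normal field
$$
 N:=(-\sin\alpha,\ \cos\alpha\cos\phi,\ \cos\alpha\sin\phi)+i\,(0,-\sin\phi,\cos\phi)
$$
satisfies $\dot N=-i\dot\phi\cos\alpha\,N$ modulo multiples of $\dot\gamma$. Also $N=e^{-i\phi}(e_2+ie_3)+O(\eps)$. Hence a Tang frame is given by
$$
 \nu_2+i\nu_3=\exp\Big(\frac{i}{\eps^2}\int_0^s\cos\alpha\Big)N=e^{-i\theta(s)}(e_2+ie_3)+O(\eps),\qquad\theta(s):=\frac12\int_0^sb^2 .
$$
It follows that $\mathcal L(s,u)=(s,R_{\theta(s)}u)+O(\eps)$ uniformly on $\Real\times\omega$. So the slice of $\Omega$ at $x_1=t$ lies within $O(\eps)$ of $R_{\theta(t)}\omega$. Outside the slab $S:=\{-1<x_1<2\}$, the set $\Omega$ consists of two straight half-tubes of cross-section congruent to $\omega$. In particular, the spectrum contains $[\mu_1,\infty)$.

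Suppose that there is spectrum below $\mu_1$ along a sequence $\eps\to0$, and take $\psi_\eps\in C_0^\infty(\Omega)$ with $Q_1[\psi_\eps]<0$. The half-tubes contribute non-negatively to $Q_1$. After normalisation we thus have $\int_S\psi_\eps^2=1$ and $\int_S|\nabla\psi_\eps|^2<\mu_1$. By Rellich's theorem, a subsequence has a weak limit $\psi\in\Sobi(S)$ with
$$
 \int_S\psi^2=1,\qquad\int_S|\nabla\psi|^2\le\mu_1 .
$$
For a.e.\ $t$, the function $\psi(t,\cdot)$ vanishes a.e.\ outside the closure of $R_{\theta(t)}\omega$. Since $\omega$ is Lipschitz, it belongs to $\sobi(R_{\theta(t)}\omega)$.

As in~\cite{EKK}, the transverse derivatives alone then contribute at least $\mu_1$. So $\partial_1\psi=0$, and $\psi(t,\cdot)$ is a multiple of $\ef\circ R_{-\theta(t)}$ for a.e.\ $t$. Hence $\ef\circ R_{-\theta(t)}$ does not depend on $t$. Since $\theta$ is continuous and not constant, $\ef$ is invariant under an interval of rotations $R_\theta$, and therefore under all of them. The same is then true of the Lipschitz domain $\omega$, a contradiction. So $\sigma(-\Delta_D^\Omega)=[\mu_1,\infty)$ for all small $\eps$.
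\qed

\end{document}
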